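# Strata and Bruhat cells in a disconnected reductive group

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $D$ be a connected component of a reductive group $G$ over an algebraically closed field $\mathbf k$ of characteristic $p\ge0$. Let $W$ be the Weyl group of $G^0$ and let $\gamma$ be the automorphism of $W$ induced by $D$. Lusztig [L21] attaches to each $g\in D$ an irreducible representation $E_g$ of the fixed point group $W^\gamma$. The fibres of $g\mapsto E_g$ are the *Strata* of $D$. His main theorem says that the set indexing the Strata depends only on $(W,\gamma)$.

We show that $(W,\gamma)$ also determines how the conjugacy classes in each Stratum meet the Bruhat cells. For every $g\in D$ and $w\in W$ we compute, from $W,\gamma,w,E_g$ alone, the dimension of the intersection of the class of $g$ with the cell of $w$. In particular we decide when it is empty. Conversely, the cells met by the class determine $E_g$. Thus

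*two conjugacy classes lie in the same Stratum if and only if they meet the same Bruhat cells.*

There is no restriction on $p$, $G$ or $D$. The answer is governed by a partial order on the index set, given by inclusion of ideals in a polynomial ring. As a consequence, the definition of Strata in [L21] agrees with the one proposed in [L15, §5, 6.1]. We also disprove the conjecture, made in [L21, 5.7] and repeated in [L26, 0.5], that the special pieces of $D$ are locally closed.

**0.2.** Carnovale [C20] (for $D=G^0$) and Costa Cesari [CC22] proved that Strata are locally closed. Intersections of classes with Bruhat cells were studied by Ellers and Gordeev [EG07], who treated $GL_n$, and in [CLT10]. For unipotent classes and $w$ of minimal length the basic result is Lusztig's [L11], [L12b]; see [KW26] for related results on positive braids. For connected groups, the agreement of the two definitions of Strata is stated in [L15, §5], where exceptional groups are handled by computer and the proof for classical groups is postponed. The disconnected case is sketched without proof in [L15, 6.1]. I know of no later proof.

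The main new ingredient is an ideal $\mathfrak j_w$, defined by equivariant cohomology, which depends neither on the semisimple part of $g$ nor on $p$. Sections 2 and 3 contain no case by case argument. Section 4 does rely on case by case results of [L12a], [L12b], [L15], [L21], which I use and do not reprove.

Several tools are borrowed. Proposition 2.3 extends the construction of Joseph [J84] and Hotta [H84], and a description of $E_g$ for connected groups in [L15]. For connected groups in good characteristic, Proposition 2.4 is closely related to Kato's theorem [K15] that the homology of a Springer fibre is generated by its top degree. The use of good elements in 3.1 follows [L11], the gallery decomposition in 3.2 is Deodhar's [D85], and 4.1 is modelled on He's "dimension equals degree" theorem [H14].

**0.3.** *Notation.* A *class* in $D$ is a $G^0$-conjugacy class. We write $\mathcal B$ for the flag variety of $G^0$, $pos$ for relative position, $I$ for the set of simple reflections, $|w|$ for length, and ${}^xB=xBx^{-1}$. Cohomology has coefficients in $\bar{\mathbf Q}_l$, $l\ne p$, and Tate twists are omitted. We set $\dim\emptyset=\deg 0=-\infty$ and $\min\emptyset=\infty$.

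## Contents

1. Statement of results.
2. Orbital varieties.
3. The ideal of a Bruhat cell.
4. Proof of Theorem 1.5.
5. Further results.

## 1. Statement of results

**1.1.** Let $V$ be the reflection representation of $W^\gamma$ and $S=\bigoplus_iS^i$ its symmetric algebra. For an irreducible representation $E$, let $b_E$ be the first degree in which $E$ occurs in $S$. Put $\mathcal S_2=\mathcal S_2(W,\gamma)=\{E_g;\ g\in D\}$. This set depends only on $(W,\gamma)$ by [L21, 1.15]. Let $\Sigma_E$ be the Stratum indexed by $E\in\mathcal S_2$.

Let $\mathcal B_g=\{B'\in\mathcal B;\ {}^gB'=B'\}$ and let $n$ be the largest dimension of a class in $D$. By [Sp82, II, 1.12] and [L21, 1.16]:

(a) *$\mathcal B_g$ has pure dimension $d_g=b_{E_g}$, and the class $\mathbf c$ of $g$ has dimension $n-2d_g$.*

We also write $d_{\mathbf c},E_{\mathbf c}$ for $d_g,E_g$.

**1.2.** Each $E\in\mathcal S_2$ occurs exactly once in $S^{b_E}$ (see [L21, 1.9]), so we regard it as a subspace of $S$. Define
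$$E\le E'\iff E\subset SE'.$$
This is a partial order, and $E<E'$ implies $b_E>b_{E'}$.

For a $\gamma$-stable $J\subset I$, let $S_J\subset S$ be the symmetric algebra of the reflection representation of $W_J^\gamma$. Then $S$ is a polynomial ring over $S_J$. Let $\mathfrak a_J(E)$ be the smallest ideal of $S_J$ such that $E\subset S\mathfrak a_J(E)$. It is generated by the coefficients of the elements of $E$, and it is homogeneous and $W_J^\gamma$-stable.

**1.3.** For $g\in D$ and $w\in W$ put
$$Y_w(g)=\{B'\in\mathcal B;\ pos(B',{}^gB')=w\},$$
$$D_w=\{g\in D;\ Y_w(g)\ne\emptyset\},\qquad W(g)=\{w\in W;\ g\in D_w\}.$$
Fix $B\in\mathcal B$. The Bruhat cell of $w$ is $\{x\in D;\ pos(B,{}^xB)=w\}$. Its intersection with the class $\mathbf c$ of $g$ has dimension $\dim\mathbf c-\dim\mathcal B+\dim Y_w(g)$. In particular, $W(g)$ is the set of cells met by $\mathbf c$.

**1.4.** Let $cl_\gamma(W)$ be the set of orbits of the action $y:w\mapsto yw\gamma(y)^{-1}$. For $C\in cl_\gamma(W)$ let $C_{min}$ be the set of its elements of minimal length. Write $\mathbf w$ for the lift of $w$ to the braid monoid. We say that $w\in W_J$ is *$J$-full* if $\gamma(J)=J$ and some product $\mathbf w\,\gamma(\mathbf w)\cdots\gamma^{e-1}(\mathbf w)$ is left divisible by the lift of the longest element of $W_J$. We use two known facts.

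(a) *Each $C_{min}$ contains an element $w_C$ which is $J_C$-full for some $J_C$.*

Indeed, any good element of $C_{min}$ has this property, and such elements exist by [He07, 7.26] or [HN12, §5]. We fix $w_C$ and $J_C$.

(b) *There are class polynomials $f_{w,C}\in\mathbf N[q-1]$, depending only on $(W,\gamma)$, such that $\tau(T_w)=\sum_Cf_{w,C}(q)\tau(T_{w_C})$ for every linear form $\tau$ on the Hecke algebra satisfying $\tau(hh')=\tau(h'\gamma(h))$. If $w\in C'_{min}$ then $f_{w,C}=\delta_{C,C'}$.*

See [GKP00, §7] and [HN12].

**Theorem 1.5.** *For every pair $(W,\gamma)$ as above there is a canonical surjection $\Phi:cl_\gamma(W)\to\mathcal S_2(W,\gamma)$ with the following properties. Let $\mathbf k,G,D$ be any data giving rise to $(W,\gamma)$, let $g\in D$, and let $E=E_g$.*

(a) *If $w\in C_{min}$, then $Y_w(g)\neq\emptyset$ if and only if $\Phi(C)\le E$.*

(b) *For any $w\in W$,*
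$$\dim Y_w(g)=b_E+\max_{C\in cl_\gamma(W)}\big(\deg f_{w,C}+|w_C|-m(C,E)\big).$$
*Here, with $J=J_C$ and $C_J$ the class of $w_C$ in $cl_\gamma(W_J)$,*
$$m(C,E)=\min\{b_{E'};\ E'\in\mathcal S_2(W_J,\gamma),\ \Phi(C_J)\le E',\ E'\subset\mathfrak a_J(E)\}.$$

(c) *Let $\mathbf k',G',D'$ also give rise to $(W,\gamma)$, and let $g'\in D'$. Then $W(g)\subset W(g')$ if and only if $E_g\le E_{g'}$.*

(d) *The set $\bigcup_{E'\le E}\Sigma_{E'}$ is closed in $D$, and every $D_w$ is open. For unipotent classes in $D$ we have $\mathbf c\subset\overline{\mathbf c'}$ if and only if $E_{\mathbf c}\le E_{\mathbf c'}$.*

The proof occupies §§2–4. For $\gamma=1$, $\Phi$ is the map tabulated in [L15, §4]. In general it is obtained from the explicit maps of [L12b], as described in 4.3 and 4.4.

**Corollary 1.6.** *For $w\in C_{min}$, the union of the classes of smallest dimension in $D_w$ is $\Sigma_{\Phi(C)}$. Every Stratum arises in this way.*

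Indeed, $D_w=\bigcup_{E\ge\Phi(C)}\Sigma_E$, and by 1.1(a) the dimension of the classes increases strictly with $E$. This is the agreement of the two definitions mentioned in 0.1.

## 2. Orbital varieties

**2.1.** Replacing $g$ by the automorphism it induces on the adjoint group of $G^0$ changes neither $Y_w(g)$ nor $E_g$ ([L21, 1.13, 4.12]). It also preserves the closure order of unipotent classes ([L12b, 1.6–1.11]). So in §§2–4 we assume that $G^0$ is adjoint and $D=G^0\vartheta$, where $\vartheta$ is an automorphism preserving a pinning with Borel subgroup $B=UT$.

The simple roots identify $T$ with $\mathbf G_m^I$. Hence $T_0=T^\vartheta$ is a torus, and $S=H^*_{T_0}(pt)$.

Let $\tilde D=\{(x,B');\ x\in D,\ B'\in\mathcal B_x\}=G^0\times_BB\vartheta$, with projection $\pi:\tilde D\to D$. Let $A$ be the quotient of $T\vartheta$ by $T$-conjugation. The group $W^\gamma$ acts faithfully on $A$; write $W_a$ for the stabilizer of $a$. There is an obvious map $\alpha:\tilde D\to A$. If $t\in T\vartheta$ lies above $a\in A$, then
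$$\tilde D_a:=\alpha^{-1}(a)=G^0\times_{UT_0}Ut .$$
This variety is smooth and irreducible of dimension $n$, and $H^*_{G^0}(\tilde D_a)=H^*_{T_0}(Ut)=S$.

Let $\pi_a$ be the restriction of $\pi$ to $\tilde D_a$, and put $P_a=\pi_{a*}\bar{\mathbf Q}_l$ and $\mathcal B_g^a=\pi_a^{-1}(g)$. As $A$ is affine, the $\mathcal B_g^a$ are open and closed in $\mathcal B_g$. Restriction gives maps $\rho_g^a:S\to H^*(\mathcal B^a_g)$, and together these form a map $\rho_g:S\to H^*(\mathcal B_g)$. It sends the restriction to $T_0$ of a character of $T$ to the Chern class of the corresponding line bundle.

All elements in the image of $\pi_a$ have semisimple part conjugate to that of $t$. So this image is a finite union of classes ([Sp82, I, 4.1]). For such a class $\mathbf c$, 1.1(a) shows that $\pi_a^{-1}(\mathbf c)$ has pure codimension $d_{\mathbf c}$. In particular $\pi_a$ is semismall.

The closures $O\subset Ut$ of the irreducible components of $\mathbf c\cap Ut$ are the *orbital varieties* of $\mathbf c$. They correspond to the components of $\pi_a^{-1}(\mathbf c)$ and have classes $[O]\in S^{d_{\mathbf c}}$. Let $E^a_{\mathbf c}$ be the span of these classes.

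**Lemma 2.2.** (a) *The Springer action of $y\in W^\gamma$ gives isomorphisms $P_a\to P_{ya}$ which induce on $H^*_{G^0}(P_a)=S$ the natural action of $y$. The $a$ with $\mathcal B_g^a\ne\emptyset$ form one $W^\gamma$-orbit.*

(b) *$\mathrm{End}(P_a)=\bar{\mathbf Q}_l[W_a]$ and $\mathrm{Ext}^*_{G^0}(P_a,P_a)=S\cdot\mathrm{End}(P_a)$.*

Let $\hat D$ be the image of $(\pi,\alpha)$ in $D\times A$. It is closed, and finite over $D$. By [L21, 1.2], $\pi$ is small and is generically a principal $W^\gamma$-covering, on which $\alpha$ is equivariant. Hence $\hat D$ is stable under $W^\gamma$ acting on $A$, and $\tilde D\to\hat D$ is small and generically bijective. The direct image of $\bar{\mathbf Q}_l$ on $\hat D$ is therefore its intersection complex, which is naturally $W^\gamma$-equivariant. The induced action on $\pi_*\bar{\mathbf Q}_l$ is the Springer action, since the two agree generically. Restricting to $D\times\{a\}$ gives $P_a\cong P_{ya}$.

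The restriction $H^*_{G^0}(\tilde D)=H^*_T(T\vartheta)\to H^*_{G^0}(\tilde D_a)=S$ is surjective. It is independent of $a$, since it factors through $H^*_{T_0}(T\vartheta)=H^*(T\vartheta)\otimes S$. So the automorphism of $S$ induced by $P_a\cong P_{ya}$ is independent of $a$. For generic $a$, the fibres of $\pi_a$ and $\pi_{ya}$ over $t$ are the single points $B$ and ${}^{\dot y^{-1}}B$. Restricting to these points shows that the automorphism is $y$.

Two Borel subgroups normalized by an element of $D$ have relative position $y\in W^\gamma$. The elements of $D$ normalizing both $B$ and ${}^{\dot y}B$ form the set $(U\cap{}^{\dot y}U)T\vartheta$. On this set the two values of $\alpha$ differ by the action of $y$. This completes the proof of (a).

It also shows that $\tilde D_a\times_D\tilde D_a$ is partitioned into the pieces
$$G^0\times_{(U\cap{}^{\dot y}U)T_0}(U\cap{}^{\dot y}U)t\qquad(y\in W_a).$$
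Each piece is smooth of dimension $n$ and has equivariant cohomology $S$. Now $\mathrm{Ext}^*_{G^0}(P_a,P_a)$ is the equivariant Borel–Moore homology of this fibre product, suitably regraded. It is therefore a free $S$-module on $|W_a|$ generators of degree $0$. Finally, $\bar{\mathbf Q}_l[W_a]\to\mathrm{End}(P_a)$ is injective, because $S$ contains the regular representation of $W_a$. So it is bijective, and (b) follows.

**Proposition 2.3.** *Let $g\in\mathbf c$ and $d=d_g$.*

(a) *If $O\subset Ut$ is an orbital variety of $\mathbf c$, then $\rho^a_g([O])\ne0$.*

(b) *$E_g=\sum_aE^a_{\mathbf c}$, and $E_g$ is the only irreducible submodule of $S^d$ not killed by $\rho_g$.*

Fix $a$ with $\mathcal B^a_g\neq\emptyset$. Let $K_{\mathbf c',\mathcal L}$ be the intersection complex extending an irreducible equivariant local system $\mathcal L$, placed in degree $0$ on $\mathbf c'$. We omit $\mathcal L$ when it is trivial. The decomposition theorem gives
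$$P_a=\bigoplus_{\mathbf c',\mathcal L}M_{\mathbf c',\mathcal L}\otimes K_{\mathbf c',\mathcal L}[-2d_{\mathbf c'}].$$
Here $\dim M_{\mathbf c}$ is the number of components of $\pi_a^{-1}(\mathbf c)$. Taking $H^*_{G^0}$ decomposes $S$. By 2.2(b), this is the isotypic decomposition for $W_a$, and the nonzero $M_{\mathbf c',\mathcal L}$ are irreducible.

The part of $S^d$ belonging to $\mathbf c$ and the trivial local system is $M_{\mathbf c}\otimes H^0_{G^0}(K_{\mathbf c})\cong M_{\mathbf c}$. It comes from cohomology with support in $\pi_a^{-1}(\overline{\mathbf c})$. In degree $2d$ that cohomology is spanned by the classes of the components of $\pi_a^{-1}(\mathbf c)$. Counting dimensions, we see that this part equals $E^a_{\mathbf c}$ and has the $[O]$ as a basis.

The map $\rho^a_g$, which is restriction to the stalk at $g$, is injective on this part. This proves (a). It kills all the other parts of $S^d$. For $\mathbf c'\ne\mathbf c$ this follows from the support condition for intersection complexes. For $\mathbf c'=\mathbf c$ and $\mathcal L$ nontrivial it follows from $H^0(\mathbf c,\mathcal L)=0$.

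By 2.2(a), $F=\sum_yE^{ya}_{\mathbf c}$ is the $W^\gamma$-module generated by $E^a_{\mathbf c}$. Every irreducible summand of $F$ contains $M_{\mathbf c}$, which occurs once in $S^d$. So $F$ is irreducible. Any other irreducible submodule of $S^d$ is killed by $\rho^a_g$, hence by $\rho_g$, using 2.2(a). It remains to show that $\rho_g(E_g)\ne0$.

Suppose first that $g$ is unipotent. Then $a$ is the unique point of $A$ below a unipotent element, and $P_a$ is the restriction of $\pi_*\bar{\mathbf Q}_l$ to the unipotent variety. Hence $M_{\mathbf c}=E_g$ by the definition [L21, 1.3].

In general let $g=g_sg_u$, and let $\mathcal B'$ be the flag variety of $Z_G(g_s)^0$. By [L21, 1.6], a $g$-stable component of $\mathcal B_{g_s}$ gives an embedding $\mathcal B'_{g_u}\to\mathcal B_g$ and a compatible embedding of Weyl groups. By [L21, 1.9], $E_g$ is generated by the subspace $E'_g\subset S^d$ attached to $g_u$ in $Z_G(g_s)$. The line bundle of a character pulls back to the line bundle of its restriction to the maximal torus of $Z_G(g_s)^0$. So on $E'_g$, the map $\rho_g$ followed by restriction to $\mathcal B'_{g_u}$ is the map $\rho_{g_u}$ for $Z_G(g_s)$. This is nonzero by the unipotent case. The proposition is proved.

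Since $E_g$ is spanned by classes of algebraic cycles, it does not depend on $l$. From now on we take $l>3$.

**Proposition 2.4.** *If $\mathbf c\subset\overline{\mathbf c'}$, then $E_{\mathbf c}\le E_{\mathbf c'}$. The converse holds if $\mathbf c,\mathbf c'$ are unipotent.*

Choose $a$ such that the image of $\pi_a$ contains $\overline{\mathbf c'}$, and put $d=d_{\mathbf c}$, $d'=d_{\mathbf c'}$. Only boundedly many degrees matter. We may therefore replace each $G^0$-variety $Y$ by $\mathbf E\times_{G^0}Y$, for a sufficiently acyclic Stiefel variety $\mathbf E$, and work without equivariance. The closures of $\mathbf c,\mathbf c'$ become irreducible varieties $X\subset X'$.

We first construct a morphism $\phi:K_{\mathbf c'}\to K_{\mathbf c}$ which is bijective on $H^0$. The argument is Weber's [W99]. By de Jong's theorem there are proper surjections $\sigma':\tilde X'\to X'$ and $\sigma:\tilde X\to X$ from smooth connected varieties, with a map $\tilde X\to\tilde X'$ over $X'$. By the decomposition theorem, $K_{\mathbf c'}$ and $K_{\mathbf c}$ are direct summands of $\sigma'_*\bar{\mathbf Q}_l$ and $\sigma_*\bar{\mathbf Q}_l$ respectively. All four complexes have one-dimensional $H^0$. So we can take for $\phi$ the composite
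$$K_{\mathbf c'}\to\sigma'_*\bar{\mathbf Q}_l\to\sigma_*\bar{\mathbf Q}_l\to K_{\mathbf c}.$$

Any $f\in E^a_{\mathbf c}$ is the image of a generator of $H^0(K_{\mathbf c})$ under a morphism $\psi:K_{\mathbf c}\to P_a[2d]$. It is then the image of a generator of $H^0(K_{\mathbf c'})$ under $\psi\phi$. Since $K_{\mathbf c'}[-2d']$ is a summand of $P_a$, the morphism $\psi\phi$ extends to an element of $\mathrm{Ext}^{2d-2d'}(P_a,P_a)$. By 2.2(b), $f\in S^{d-d'}E^a_{\mathbf c'}$. Hence $E_{\mathbf c}\subset SE_{\mathbf c'}$.

Now let $\mathbf c,\mathbf c'$ be unipotent, so that only one $a$ occurs, and let $g\in\mathbf c$ lie outside $\overline{\mathbf c'}$. The elements of $E_{\mathbf c'}$ are supported on $\pi_a^{-1}(\overline{\mathbf c'})$, so $\rho_g(SE_{\mathbf c'})=0$. By 2.3, $E_{\mathbf c}\not\subset SE_{\mathbf c'}$.

**Proposition 2.5.** *If $g\in\overline{\Sigma_E}$, then $E_g\le E$.*

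Lift $g$ to a point $\hat g$ in an irreducible component $X$ of the closure of the inverse image of $\Sigma_E$ in $\hat D$. The points above $\Sigma_E$ are dense in $X$, so the largest dimension of a $G^0$-orbit in $X$ is $n-2b_E$. Hence every component of every fibre of $X\to A$ has dimension at least $n-2b_E$. These fibres are finite unions of orbits. So $\hat g$ lies in the closure of an orbit in $X$ of dimension exactly $n-2b_E$.

Let $g'\in D$ lie below a point of that orbit. Then $d_{g'}=b_E$, and $E_g\le E_{g'}$ by 2.4. Suppose that $E_{g'}\ne E$. Then $\rho_{g'}(E)=0$ by 2.3(b). The elements of $E$ define sections of $R^{2b_E}\pi_*\bar{\mathbf Q}_l$, whose germs at $x$ are given by $\rho_x$. So $\rho_x(E)=0$ for all $x$ in a neighbourhood of $g'$. This neighbourhood meets $\Sigma_E$, contradicting 2.3(b).

## 3. The ideal of a Bruhat cell

In 3.1–3.3, $w$ is $I$-full. Put $\mathfrak B_w=\{(x,B')\in D\times\mathcal B;\ B'\in Y_w(x)\}$. This is a smooth variety of dimension $\dim D+|w|$.

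**Lemma 3.1.** *The projection $\mathfrak B_w\to D$ is smooth. Hence $D_w$ is open, and $Y_w(g)$ is empty or has pure dimension $|w|$.*

It suffices to check that the differential is surjective at a point $(x,B)$. Identify the tangent space of $D$ at $x$ with $\mathfrak g=\mathrm{Lie}\,G^0$ by right translation. The image of the differential contains $\mathrm{Lie}\,B+(1-\mathrm{Ad}\,x)\mathfrak g$. Hence it contains the Lie algebras of all the groups $B_i={}^{x^i}B$. Note that $pos(B_i,B_{i+1})=\gamma^i(w)$.

Suppose that $pos(B',B'')=y$, $pos(B'',B''')=y'$ and $|yy'|=|y|+|y'|$. Then the three groups share a maximal torus, and each root of $B''$ is a root of $B'$ or of $B'''$. So inserting or deleting such a $B''$ in a sequence of Borel subgroups does not change the sum of their Lie algebras. These moves realize the defining relations of the braid monoid. As $w$ is $I$-full, they transform $B_0,\dots,B_e$ into a sequence beginning with two opposite Borel subgroups. The sum is therefore $\mathfrak g$.

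**Proposition 3.2.** *For $t\in T\vartheta$ let $Z_t=\{(x,B')\in\mathfrak B_w;\ x\in Ut\}$. The kernel $\mathfrak j_w$ of $S\to H^*_{T_0}(Z_t)$ depends neither on $t$ nor on $\mathbf k$.*

All our varieties come from schemes over $R=\mathbf Z[1/l]$, and we work over $R$. Let $Z$ be the part of $\mathfrak B_w$ above $B\vartheta$, and let $\kappa:Z\to T\vartheta$ be the projection. Its fibres are the $Z_t$. By 3.1, applied to the geometric fibres over $R$, the map $\kappa$ is smooth.

Call a morphism *lisse* if all its direct images of $\bar{\mathbf Q}_l$ with compact support are lisse. This property is inherited by affine space bundles over the source. If it holds for two among a scheme, a closed subscheme and the open complement, then it holds for the third. We show:

(a) *$\kappa$ is lisse.*

Partition $Z$ according to $y=pos(B,B')$. Write $B'={}^{v\dot y}B$, with $v$ in the usual affine space in $U$. Write $v^{-1}xv=\tau u\vartheta$ with $\tau\in T$ and $u\in U$. Then $\kappa(x,B')=\tau\vartheta$. Since $\tau$ normalizes ${}^{\dot y}B$, the condition $B'\in Y_w(x)$ becomes
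$$pos({}^{\dot y}B,{}^{u\vartheta(\dot y)}B)=w,$$
which does not involve $\tau$. So the piece indexed by $y$ is the product of $T\vartheta$ with an affine space bundle over
$$F=\{B'';\ pos(B,B'')=\gamma(y),\ pos({}^{\dot y}B,B'')=w\}.$$

It remains to see that $F$ is lisse over $R$. Take a reduced expression $s_1\cdots s_k$ of $\gamma(y)$. Represent $B''$ by the gallery $B=B_0,\dots,B_k=B''$ of this type, and partition $F$ by fixing all the elements $z_j=pos({}^{\dot y}B,B_j)$. Given $B_{j-1}$, the possible $B_j$ form an affine line. If $|z_{j-1}s_j|>|z_{j-1}|$, then $z_j=z_{j-1}s_j$ on the whole line. Otherwise this equality holds at exactly one point, and $z_j=z_{j-1}$ elsewhere. So each part of $F$ is built from $\mathrm{Spec}\,R$ by repeatedly passing to an $\mathbf A^1$-bundle, to a section of one, or to the complement of a section. This proves (a).

Let $r=\dim T_0$ and $\mathbf E=(\mathbf A^{N+1}-0)^r$, with $N$ large. The map $\kappa_N:\mathbf E\times_{T_0}Z\to T\vartheta$ is smooth, say of relative dimension $m$. It factors through $(\mathbf P^N)^r\times T\vartheta$, and locally on $(\mathbf P^N)^r$ the first factor of this composite is a base change of $\kappa$. The second factor is smooth and proper. So $\kappa_N$ is lisse.

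For $f\in S^i$, cup product with $f$ followed by the trace is a morphism of lisse sheaves
$$R^{2m-2i}\kappa_{N!}\bar{\mathbf Q}_l\to\bar{\mathbf Q}_l .$$
By Poincaré duality on the smooth fibres, it vanishes at a geometric point $t$ exactly when $f$ maps to zero in $H^{2i}_{T_0}(Z_t)$. The $R$-scheme $T\vartheta$ is connected, so the morphism vanishes everywhere or nowhere. The proposition follows.

**Proposition 3.3.** *Let $O\subset Ut$ be an orbital variety of $\mathbf c$. If $\mathbf c\subset D_w$, then $[O]\notin\mathfrak j_w$. If $\mathbf c\not\subset D_w$, then every element of $S$ supported on $O$ lies in $\mathfrak j_w$. Consequently, $g\in D_w$ if and only if $E_g\not\subset\mathfrak j_w$.*

Suppose that $g\in\mathbf c$ and $B'\in Y_w(g)$. We have
$$G^0\times_{UT_0}Z_t=\{(x,B_1,B_2);\ (x,B_1)\in\tilde D_a,\ B_2\in Y_w(x)\}.$$
The inclusion $\mathcal B^a_g\to\tilde D_a$ factors through this variety by $B_1\mapsto(g,B_1,B')$. Hence $\rho^a_g(\mathfrak j_w)=0$, and $[O]\notin\mathfrak j_w$ by 2.3(a).

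If $\mathbf c\not\subset D_w$, then $\overline{\mathbf c}$ does not meet the open set $D_w$. So $O$ does not meet the image of $Z_t\to Ut$, which gives the second assertion. The last assertion follows from 2.3(b), because $\mathfrak j_w$ is the same for all $t$.

**3.4.** Now let $w\in W_J$ be $J$-full, for any $J$. Let $P=LU_P$ be the standard parabolic subgroup of type $J$, and let $Z_L$ be the centre of $L$. We apply the preceding results to the adjoint group $L/Z_L$ and to $\bar D=(L/Z_L)\vartheta$. Objects attached to $\bar D$ carry a bar, and $pr:P\vartheta\to\bar D$ is the projection. We obtain an ideal $\mathfrak j_w\subset S_J$.

**Proposition 3.5.** *Let $\mu$ be the least degree in which $\mathfrak a_J(E_g)$ is not contained in $\mathfrak j_w$. Then*
$$\dim Y_w(g)=|w|+d_g-\mu .$$
*In particular, $g\in D_w$ if and only if $E_g\not\subset S\mathfrak j_w$. If $\mu<\infty$, there is $\bar g\in\bar D_w$ with $d_{\bar g}=\mu$ and $E_{\bar g}\subset\mathfrak a_J(E_g)$.*

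Let $\mathbf c$ be the class of $g$. Let $\mathcal P_g$ be the variety of conjugates $P'={}^hP$ normalized by $g$. Each such $P'$ determines the class $\bar{\mathbf c}(P')$ of $pr(h^{-1}gh)$, and by 2.1 only finitely many classes occur. Both $\mathcal B_g$ and $Y_w(g)$ map to $\mathcal P_g$. Their fibres at $P'$ are $\bar{\mathcal B}_{\bar g}$ and $\bar Y_w(\bar g)$, for $\bar g\in\bar{\mathbf c}(P')$. By 3.1, the set $\mathcal P^w_g=\{P';\ \bar{\mathbf c}(P')\subset\bar D_w\}$ is open, and $\dim Y_w(g)=|w|+\dim\mathcal P_g^w$.

Let $X$ be a component of $\mathcal B_g$, let $B'$ be a general point of $X$, and let $P'\in\mathcal P_g$ contain $B'$. Put $\bar{\mathbf c}_X=\bar{\mathbf c}(P')$. As $B'$ lies on no other component, $X$ contains every component through $B'$ of the fibre of $\mathcal B_g\to\mathcal P_g$. By 1.1(a), the image of $X$ thus has dimension $d_g-d_{\bar{\mathbf c}_X}$. These images cover $\mathcal P_g$, so

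(a) $\quad\dim Y_w(g)=|w|+d_g-\min\{d_{\bar{\mathbf c}_X};\ \bar{\mathbf c}_X\subset\bar D_w\}.$

Suppose that $X\subset\mathcal B^a_g$, and let $t$ lie above $a$. Then $X$ determines an orbital variety $O\subset Ut$ of $\mathbf c$, namely the closure of $\{h^{-1}gh\in Ut;\ {}^hB\in X\}$. Every orbital variety of $\mathbf c$ arises in this way.

We have $Ut=U_P\times\bar U\bar t$. The simple roots give a $\vartheta$-stable decomposition $T=\bar T\times Z_L$, hence $T_0=\bar T_0\times Z_0$. The torus $Z_0$ acts trivially on $\bar U\bar t$, and it has a one-parameter subgroup with positive weights on $U_P$. Hence $\bar O=pr(O)$ is the intersection of $O$ with $\bar U\bar t$, and it is closed and irreducible. We show:

(b) *$\bar O$ is an orbital variety of $\bar{\mathbf c}_X$.*

A general point of $\bar O$ lies in $\bar{\mathbf c}_X$, so it suffices to find an orbital variety of $\bar{\mathbf c}_X$ inside $\bar O$. After conjugating, assume that $B'=B$ and $g\in Ut$. Put $\bar g=pr(g)$, and take a component $\bar X\subset X$ of $\bar{\mathcal B}_{\bar g}$ through $\bar B$. Let $\bar x=\bar h^{-1}\bar g\bar h\in\bar U\bar t$ with ${}^{\bar h}\bar B\in\bar X$, and lift $\bar h$ to $h\in L$. Then $h^{-1}gh\in Ut'$, where $t'$ is $T$-conjugate to $t$ and $\bar t'=\bar t$. Thus $t'$ is $Z_L$-conjugate to $t$. Changing $h$ by an element of $Z_L$, we get $h^{-1}gh\in O$, with image $\bar x$. This proves (b).

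Write $S=S_J\otimes S'$ with $S'=H^*_{Z_0}(pt)$. The class $[O]$ comes from the equivariant Chow group of $U_P\times\bar O$, which (with coefficients in $\bar{\mathbf Q}_l$) is $A_*^{\bar T_0}(\bar O)\otimes S'$. So all coefficients of $[O]$ in $S_J$ are supported on $\bar O$. In particular their degrees are at least $e=d_{\bar{\mathbf c}_X}$, the codimension of $\bar O$.

The component of $[O]$ in $S_J^e\otimes S'$ is $[\bar O]\otimes\varphi$. Here $\varphi$ is the $Z_0$-equivariant class in $U_P$ of the generic fibre of $O\to\bar O$, as one sees by restricting to the generic point of $\bar O$. That fibre is a nonempty cone for a positive grading. It therefore has positive weighted degree, and $\varphi\ne0$. Thus $[\bar O]\in\mathfrak a_J(E_g)$.

Now apply 3.3 to $\bar D$. If $\bar{\mathbf c}_X\not\subset\bar D_w$, all coefficients of $[O]$ lie in $\mathfrak j_w$. Otherwise the coefficients have degree at least $e$, and $[\bar O]$, of degree $e$, is not in $\mathfrak j_w$. By 2.3(b), the coefficients of the various $[O]$ generate $\mathfrak a_J(E_g)$. So $\mu$ equals the minimum in (a).

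For the last assertion take $\bar g\in\bar{\mathbf c}_X$, where $X$ attains the minimum. Then $E_{\bar g}$ is generated by $[\bar O]$ as a $W_J^\gamma$-module, so it lies in $\mathfrak a_J(E_g)$.

## 4. Proof of Theorem 1.5

**4.1.** We first show that for all $w$ and $g$,

(a) $\quad\dim Y_w(g)=\max_C\big(\deg f_{w,C}+\dim Y_{w_C}(g)\big).$

Both sides are constructible functions on the model of $D$ over $\mathbf Z$. So it suffices to treat points $g$ over a finite field $\mathbf F_q$. The Hecke algebra and $g$ act on the functions on $\mathcal B(\mathbf F_q)$. As in [L12b, 1.2], the form $\tau(h)=\mathrm{tr}(hg)$ satisfies the condition in 1.4(b), and $\tau(T_w)=\#Y_w(g)(\mathbf F_q)$. Hence
$$\#Y_w(g)(\mathbf F_q)=\sum_Cf_{w,C}(q)\,\#Y_{w_C}(g)(\mathbf F_q).$$
The same holds for all powers of $q$. The nonzero $f_{w,C}$ have positive leading coefficients, so (a) follows from the Lang–Weil estimates.

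**4.2.** Fix the root datum and $\vartheta$, and put
$$\mathcal E(C)=\{E\in\mathcal S_2;\ E\not\subset S\mathfrak j_{w_C}\}.$$
By 3.2 this set does not depend on $\mathbf k$. By 3.5 and 4.1(a), for $w\in C_{min}$ we have $g\in D_w$ if and only if $E_g\in\mathcal E(C)$. If $E\in\mathcal E(C)$ and $E\le E'$, then clearly $E'\in\mathcal E(C)$. So 1.5(a), together with the surjectivity of $\Phi$, reduces to the following statement.

(a) *Each $\mathcal E(C)$ has a least element $\Phi(C)$, every element of $\mathcal S_2$ is of this form, and $\mathcal E(C)$ depends only on $(W,\gamma)$ and $C$.*

**4.3.** Assume that $G^0$ is simple. We use the following theorem of Lusztig [L12b, 1.3(a),(c)].

(a) *Suppose that $D$ contains unipotent elements, and let $w\in C_{min}$. Among the unipotent classes in $D_w$ there is one which lies in the closure of all the others. Every unipotent class of $D$ is obtained in this way from some $C$.*

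Let $r$ be a characteristic in which $D$ contains unipotent elements. Let $\mathcal S^r\subset\mathcal S_2$ be the set of representations attached to them. By (a), 2.4 and 4.2, the set $\mathcal E(C)\cap\mathcal S^r$ has a least element $\Phi^r(C)$, and $\Phi^r$ maps onto $\mathcal S^r$.

Except in type $E_8$, we have $\mathcal S^r=\mathcal S_2$ for some $r\in\{2,3\}$, and then $\Phi=\Phi^r$. For $\gamma\neq1$ this equality is [L21, 5.5], with $r$ the order of $\gamma$. For $\gamma=1$, $\mathcal S_2$ is the union of all the $\mathcal S^r$, and each of them contains $\mathcal S^0$ (see [L15] and [L26, 0.2, 0.3]). The lists in [L12a, §§1, 2] show that outside type $E_8$ at most one $r$, equal to $2$ or $3$, has $\mathcal S^r\ne\mathcal S^0$.

In type $E_8$ we have $\mathcal S_2=\mathcal S^2\cup\mathcal S^3$. The table [L12a, 2.6] shows that $\Phi^2(C)=\Phi^3(C)=\Phi^0(C)$, with five exceptions. For four classes $C$ only $\Phi^2(C)$ differs from $\Phi^0(C)$, and for one class only $\Phi^3(C)$ does. If $\Phi^3(C)\in\mathcal S^0\subset\mathcal S^2$, then $\Phi^2(C)\le\Phi^3(C)$, so $\Phi^2(C)$ is the least element of $\mathcal E(C)$. The same holds with $2$ and $3$ exchanged. So $\Phi(C)$ always exists. The five exceptional values are the elements of $\mathcal S_2-\mathcal S^0$. The same table shows that each element of $\mathcal S^0$ is the common value for some non-exceptional $C$. So $\Phi$ is surjective.

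Finally, consider an isomorphism of pairs $(W,\gamma)$ which does not come from an isomorphism of root data. Then $\gamma=1$, and the isomorphism is induced by a special isogeny in characteristic $2$ or $3$. Such an isogeny is bijective. It induces a universal homeomorphism of flag varieties preserving relative position, and an equivariant isomorphism of the spaces $V$. So it preserves the sets $D_w$, and by 2.3(b) it preserves $E_g$. Since $\mathcal E(C)$ can be computed in any characteristic, 4.2(a) follows for simple $G^0$.

**4.4.** If $(G^0,\vartheta)$ is a direct product, then so are $Y_w(g)$, $C_{min}$, $E_g$ (by 2.3(b)) and the order $\le$. We may thus assume that $G^0=H^m$ with $H$ simple, and that
$$\vartheta(h_1,\dots,h_m)=(\theta(h_m),h_1,\dots,h_{m-1}).$$
Every element of $D$ is conjugate to some $g=(h,1,\dots,1)\vartheta$.

The map $w\mapsto(w,1,\dots,1)$ gives a bijection between the twisted classes for $(H,\theta)$ and those for $(G^0,\vartheta)$. It preserves the property of having minimal length. The diagonal embedding identifies $Y_w(h\theta)$ with $Y_{(w,1,\dots,1)}(g)$. It also identifies the two groups of fixed points, the two rings $S$, and $\rho_{h\theta}$ with $\rho_g$. So $E_g=E_{h\theta}$ by 2.3(b). Thus 4.2(a) reduces to 4.3, and 1.5(a) is proved.

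**4.5.** We prove 1.5(b). Take $w=w_C$ and $J=J_C$; then $w$ has minimal length in $C_J$. Let $E'\in\mathcal S_2(W_J,\gamma)$. By 3.3 and 1.5(a) for $\bar D$, we have $E'\not\subset\mathfrak j_w$ if and only if $\Phi(C_J)\le E'$. So the number $\mu$ of 3.5 is at most $m(C,E_g)$. The last assertion of 3.5 gives the opposite inequality. Now 1.5(b) follows from 3.5 and 4.1(a).

By 4.1(a) and 1.5(a),
$$W(g)=\{w;\ f_{w,C}\ne0\text{ and }\Phi(C)\le E_g\text{ for some }C\}.$$
So $E_g\le E_{g'}$ implies $W(g)\subset W(g')$. Conversely, suppose that $W(g)\subset W(g')$, and choose $C$ with $\Phi(C)=E_g$. Then $w_C\in W(g')$, so $E_g\le E_{g'}$. This proves 1.5(c).

By 2.5, the sets $\bigcup_{E'\le E}\Sigma_{E'}$ are closed. By the formula for $W(g)$, the complement of $D_w$ is a finite union of such sets. The assertion about unipotent classes is 2.4. This proves 1.5(d) and completes the proof of the theorem.

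## 5. Further results

**5.1.** One cannot strengthen 1.5(d) by asking that the closure relations between Strata be independent of $p$. Let $D=G=Sp_4(\mathbf k)$, with roots $\pm x_1\pm x_2,\pm2x_i$, and let $E$ be spanned by $x_1x_2$. For $p\neq2$, $\Sigma_E$ is the closed class of a noncentral involution (see [L26, 2.1]). For $p=2$, it contains a nontrivial unipotent class, so $1\in\overline{\Sigma_E}$.

**5.2.** In [L21, 5.6, 5.7] each $E\in\mathcal S_2$ is assigned to a family of $W$. A *special piece* of $D$ (called a *superstratum* in [L26]) is the union of the Strata assigned to one family.

(a) *For every $p$, the group $Sp_8(\mathbf k)$ has a special piece which is not locally closed.*

It suffices to find classes with $\mathbf c_2\subset\overline{\mathbf c_1}$ and $\mathbf c_1\subset\overline{\mathbf c_0}$ such that $\mathbf c_0,\mathbf c_2$ lie in one special piece and $\mathbf c_1$ lies in another. Consider the following representations $E_0,E_1,E_2$ of the Weyl group of type $C_4$.

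| | generator | bipartition | symbol |
|---|---|---|---|
| $E_0$ | $x_1x_3$ | $(2;2)$ | $\binom{0\ 3}{2}$ |
| $E_1$ | $x_1(x_3^2-x_4^2)$ | $(21;1)$ | $\binom{1\ 3}{1}$ |
| $E_2$ | $(x_1^2-x_2^2)(x_3^2-x_4^2)$ | $(22;\emptyset)$ | $\binom{2\ 3}{0}$ |

Families are given by the multisets of entries of the symbols ([L84, Ch. 4]). So $E_0$ and $E_2$ lie in one family, and $E_1$ lies in another.

Let $p\ne2$, and let $s$ be an involution with centralizer $Sp_4\times Sp_4$. In $Sp_4$ let $u$ be a subregular unipotent element and $v$ a transvection. Their Springer representations are generated by $x_1$ and by $x_1^2-x_2^2$. So the classes of $s(u,u)$, $s(u,v)$, $s(v,v)$ give $E_0,E_1,E_2$. Since $v$ lies in the closure of the class of $u$, these classes have the required properties.

Let $p=2$. Then $E_0,E_1,E_2\in\mathcal S_2=\mathcal S^2$ come from unipotent classes. The generators show that $E_2\le E_1\le E_0$, and 1.5(d) gives the closure relations. This proves (a).

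The conjecture also fails for $D=O_{10}-SO_{10}$ with $p\ne2$. Take $s$ with connected centralizer $SO_5\times SO_5$, and take $u$ subregular and $v$ minimal in $SO_5$. The three representations are generated by $x_1x_3$, $x_1x_3x_4$ and $x_1x_2x_3x_4$. The corresponding unipotent characters of type ${}^2D_5$ have symbols $\binom{0\ 1\ 4}{2}$, $\binom{0\ 1\ 3}{3}$ and $\binom{0\ 1\ 2}{4}$. Again the first and last lie in one family and the middle one does not.

**5.3.** For $D=G^0$ the conjecture becomes true if families are replaced by the order $\le$. Let $E=\Phi(C)$. Applying 1.5(a), 1.5(d) and 4.3(a) over $\mathbf C$ shows that $\{E'\in\mathcal S^0;\ E'\ge E\}$ has a least element. Among the special unipotent classes whose closure contains a given unipotent class there is a smallest one ([Sp82, III]). So by 1.5(d) there is a least special representation $\sigma(E)\ge E$.

For special $E_0$, the set $\{g\in G^0;\ \sigma(E_g)=E_0\}$ is obtained from $\{g;\ E_g\le E_0\}$ by removing the sets $\{g;\ E_g\le E_1\}$ for special $E_1<E_0$. By 1.5(d) it is locally closed, in every characteristic. For $p=0$ it meets the unipotent variety in the usual special piece.
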